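\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\begin{document}

\title{\bf Finite-dimensional Lie subalgebras\\ of the higher Weyl algebras}
\author{Claude}
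\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, for every $n$, the semi-simple Lie algebras contained in the
complex Weyl algebra $A_n$. A simple Lie algebra with dual Coxeter number
$h^\vee$ occurs iff $n\ge h^\vee-1$. For example, $G_2\subset A_3$,
$F_4\subset A_8$ and $E_8\subset A_{29}$, without any localisation. We then
list all finite-dimensional Lie subalgebras of $A_n$ whose Levi factor needs
all $n$ variables, and all direct products in $A_n$ with a semi-simple factor
which needs $n-1$ variables. The case $n=1$ is the classification of Rausch de
Traubenberg, Slupinski and Tanas\u{a}. The new realisations come from an
\'etale polynomial self-map of $\CC^3$ whose image misses a line.
\end{abstract}

\section{Introduction}

The $n$-th Weyl algebra $A_n$ is the algebra of differential operators with
polynomial coefficients on $\CC^n$. A complex Lie algebra is said to be
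realisable in $A_n$ if it is isomorphic to a subspace of $A_n$ closed under
the commutator. For $n=1$, A.~Simoni and F.~Zaccaria \cite{SZ} excluded all
semi-simple Lie algebras other than $\fsl(2)$. In \cite{RST}, M.~Rausch de
Traubenberg, M.~J.~Slupinski and A.~Tanas\u{a} showed that the
finite-dimensional non-abelian Lie algebras realisable in $A_1$ are exactly
\begin{equation}\label{list}
\fsl(2),\quad \fsl(2)\times\CC,\quad \fsl(2)\ltimes\mathcal H_3,\quad
\mathcal L_k,\quad \tilde{\mathcal L}_k,\quad \rr(i_1,\dots,i_k)
\end{equation}
(the notation is recalled in section 3). T.~Heib \cite{He} has recently
obtained the analogous list for the enveloping algebra of $\fsl(2)$.

For general $n$, A.~Joseph \cite{J1,J2} found the least number of variables
needed to realise a simple Lie algebra $\s$ \emph{when denominators are
allowed}. It is $d(\s)=h^\vee-1$, half the dimension of the minimal nilpotent
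orbit. For $\fsl$ and $\fsp$, classical formulae attain this number without
denominators. For the other types, the smallest polynomial realisations we
know of in the literature come from the action of $\s$ on a big cell of a flag
variety. They use $e(\s)$ variables, where $e(\s)$ is the least codimension of
a proper parabolic subalgebra. T.~Milev \cite{Mi} computed them for the
exceptional types in connection with the problem of finding the least $n$ for
which $\s\subset A_n$. The two numbers are:
$$
\begin{array}{c|cccccccc}
\s&\fsl(m+1)&\fsp(2m)&\fso(m),\ m\ge7&G_2&F_4&E_6&E_7&E_8\\ \hline
d(\s)&m&m&m-3&3&8&11&17&29\\
e(\s)&m&2m-1&m-2&5&15&16&27&57
\end{array}
$$
Outside types $G_2$, $F_4$ and $E_8$, T.~Levasseur, S.~P.~Smith and
J.~T.~Stafford \cite{LSS} realised $\s$ by differential operators on a variety
of dimension $d(\s)$, but this variety is a singular cone.

In this article we show that denominators are never needed. If $\s$ is
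semi-simple with simple ideals $\s_1,\dots,\s_l$, we set
$d(\s)=\sum d(\s_i)$, and we put $d(0)=0$. Our first result is (Corollary
\ref{lower} and Theorem \ref{upper})

\begin{theorem}\label{main1}
A complex semi-simple Lie algebra $\s$ is realisable in $A_n$ iff
$d(\s)\le n$.
\end{theorem}

\noindent
The necessity of the condition goes back to Joseph. Its sufficiency is the new
part, and lowers the number of variables for all the exceptional Lie algebras
and for all $\fso(m)$ with $m\ge7$. For instance, the simple Lie algebras
realisable in $A_3$ are $\fsl(2)$, $\fsl(3)$, $\fsl(4)$, $\fsp(4)$, $\fsp(6)$
and $G_2$.

In the second part of the article we ask what can be added to $\s$ inside
$A_n$. We regard $\fsl(2)=\fsp(2)$ and $\fso(5)=\fsp(4)$ as symplectic. If $I$
is a set of indices $i$ for which $\s_i$ is symplectic, let $V_I$ be the
orthogonal sum of the natural modules of these $\s_i$, and let
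$\mathcal H(V_I)=V_I\oplus\CC$ be its Heisenberg algebra. We prove (Theorems
\ref{top} and \ref{next})

\begin{theorem}\label{main2}
Let $n\ge1$ and let $\s$ be a complex semi-simple Lie algebra, possibly zero.
\begin{enumerate}
\item[(i)] Suppose $d(\s)=n$. A finite-dimensional Lie algebra with Levi
factor $\s$ is realisable in $A_n$ iff it is isomorphic to
$$1)\ \ \s,\qquad 2)\ \ \s\times\CC,\qquad\text{or}\qquad
3)\ \ \s\ltimes\mathcal H(V_I)\quad(I\ne\emptyset).$$
\item[(ii)] Suppose $d(\s)=n-1$ and let $\fa$ be a finite-dimensional
non-abelian Lie algebra. Then $\s\times\fa$ is realisable in $A_n$ iff $\fa$
is isomorphic to a member of the list \eqref{list}.
\end{enumerate}
\end{theorem}

\noindent
Theorem 1.1 of \cite{RST} is the case $n=1$ of (ii), and it is not used in the
proof. When $d(\s)\le n-2$, uncountably many products $\s\times\fa$ occur (see
{\bf E6}). We do not classify all finite-dimensional subalgebras of $A_n$ for
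$n\ge2$; in particular we leave aside the solvable ones.

To prove Theorem \ref{main1} we compare two of Joseph's realisations, with
denominators $q_1$ and $q_2$ respectively. Together they realise $\s$ by
twisted differential operators on the complement of $\{q_1=q_2=0\}$ in
$\CC^d$, where $d=d(\s)$. From L.~Alp\"oge's counterexample to the Jacobian
conjecture \cite{Al} we construct an \'etale map from the whole of $\CC^d$
into this complement. Pulling back along it removes both the denominators and
the twist. Our choice of coordinates is that of D.~Kazhdan and G.~Savin
\cite{KS} (see also \cite[\S3]{KPW}), in whose model of the minimal
representation a Weyl reflection exchanges two coordinates and multiplies by
an exponential.

Section 2 collects the facts about Weyl algebras and minimal realisations that
we need, and section 3 lists the classical examples. Section 4 contains the
\'etale map and the proof of Theorem \ref{main1}. In section 5 we prove
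Theorem \ref{main2} and deduce a version for $\mathrm{Der}(A_n)$.

\section{Properties of Weyl algebras and canonical systems}

In this section we bound the size of centralisers in $A_n$ and recall how a
long root gives rise to canonical variables. All algebras are over $\CC$. If
$R$ is a subalgebra of a skew field and $x\neq0$, then $R[x^{-1}]$ denotes the
subalgebra generated by $R$ and $x^{-1}$.

\subsection{Basic properties}

\begin{definition}
A canonical system of rank $d$ in an associative algebra is a family
$(P_k,Q_k)_{1\le k\le d}$ such that $[P_j,Q_k]=\delta_{jk}$ and
$[P_j,P_k]=[Q_j,Q_k]=0$.
\end{definition}

Thus $A_n$ is the universal algebra on a canonical system $(p_k,q_k)$ of rank
$n$, where $p_k=\partial/\partial q_k$. We write $K_n$ for its skew field of
fractions. We shall use the following known results (see \cite{MR} for
background).

\begin{enumerate}
\item[{\bf P1}] $A_n$ is a simple Noetherian domain with centre $\CC$. Its
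units are scalars and its derivations are inner. A canonical system of rank
$d$ in a non-zero algebra $B$ therefore generates a subalgebra $W\cong A_d$,
and if a subalgebra $C$ commutes with $W$, multiplication $W\otimes C\to B$ is
injective.

\item[{\bf P2}] If $0\ne f\in\CC[q]=\CC[q_1,\dots,q_n]$, then $A_n[f^{-1}]$ is
an Ore localisation of $A_n$ and is simple. The monomials in the $p_k$ are a
basis of it over $\CC[q][f^{-1}]$, and $\CC[q][f^{-1}]$ is the centraliser of
$q_1,\dots,q_n$ in it.

\item[{\bf P3}] Every commutative subfield of $K_n$ has transcendence degree
at most $n$ over $\CC$ (\cite{Re}; see also \cite[\S6.6]{MR}).

\item[{\bf P4}] The Gelfand--Kirillov dimension of $A_d\otimes\CC[T]$ is
$2d+1$. If $x$ is a non-zero element of a Noetherian domain $R$ and $\ad(x)$
is locally nilpotent on $R$, then $R[x^{-1}]$ has the same Gelfand--Kirillov
dimension as $R$ (\cite[Chapter 4]{KL}).

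\item[{\bf P5}] If $\s$ is simple and not isomorphic to any $\fsl(m)$, then
$\mathcal U(\s)$ has an ideal $J$, the Joseph ideal, such that
$\mathcal U(\s)/J$ is a domain of Gelfand--Kirillov dimension $2d(\s)$
(\cite{J2}).
\end{enumerate}

\begin{lemma}\label{rank}
Suppose $K_n$ contains a canonical system of rank $d$, with centraliser $C$.
Then $d\le n$, and every commutative subfield of $C$ has transcendence degree
at most $n-d$. If $d=n$ then $C=\CC$.
\end{lemma}
\pf Let $c_1,\dots,c_r\in C$ be commuting and algebraically independent. By
{\bf P1}, so are $Q_1,\dots,Q_d,c_1,\dots,c_r$, and {\bf P3} gives $d+r\le n$.
If $d=n$, each element of the domain $C$ is algebraic over $\CC$, hence a
scalar. QED

\begin{lemma}\label{taylor}
Let $\delta$ be a locally nilpotent derivation of an algebra $B$ and suppose
$\delta(s)=1$. Then $B$ is generated by $s$ and $\ker\delta$.
\end{lemma}
\pf If $\delta^{k+1}(b)=0$, then $\delta^k(b)\in\ker\delta$ and
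$b-\delta^k(b)s^k/k!$ is killed by $\delta^k$. Now use induction on $k$. QED

\subsection{The canonical system of a long root}

The results of this subsection and the next are essentially due to Joseph
\cite{J1,J2}. We prove them in the form in which they will be used.

Let $\s$ be simple and put $d=d(\s)$. Fix a Cartan subalgebra and a long root
$\theta$, with coroot $h$ and root vector $x$. (If there is only one root
length, all roots are called long.) Recall that $\ad(h)$ has eigenspaces
$\s(j)$, $-2\le j\le2$, with $\s(2)=\CC x$ and $\dim\s(1)=2d-2$, and that the
bracket $\s(1)\times\s(1)\to\CC x$ is a symplectic form. We put
$\n=\s(1)\oplus\CC x$.

\begin{lemma}\label{system}
Suppose $\s$ is a Lie subalgebra of a skew field. Let $z_2,\dots,z_d$ be a
basis of a Lagrangian subspace of $\s(1)$, and choose commuting
$u_2,\dots,u_d\in\s(1)$ with $[u_j,z_k]=\delta_{jk}x$. Then
\begin{equation}\label{PQ}
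Q_j=z_j,\quad P_j=x^{-1}u_j\quad(j\ge2),\qquad
Q_1=x,\quad P_1=\tfrac12x^{-1}\Big(h-\sum_{j\ge2}Q_jP_j\Big)
\end{equation}
is a canonical system of rank $d$. It commutes with every element which
commutes with $\n$ and $h$.
\end{lemma}
\pf Since $x$ is central in $\n$, the relations which do not involve $P_1$ are
clear. For $j\ge2$ we have $[h,Q_j]=Q_j$ and $[h,P_j]=-P_j$. Hence
$h-\sum_{j\ge2}Q_jP_j$ commutes with these elements, and its bracket with $x$
is $2x$. This gives the remaining relations. The last assertion follows from
\eqref{PQ}. QED

\begin{corollary}\label{lower}
If a semi-simple Lie algebra $\s$ is contained in $K_n$, then $d(\s)\le n$.
\end{corollary}
\pf The systems \eqref{PQ} of the different simple ideals commute with each
other. Their union is a canonical system of rank $d(\s)$, and Lemma \ref{rank}
applies. QED

\subsection{Localisations of the quotient by the Joseph ideal}

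Let $\s$ and $J$ be as in {\bf P5} and put $R=\mathcal U(\s)/J$. This is an
infinite-dimensional Noetherian domain. Hence it contains $\s$ and has a skew
field of fractions, in which we can form the system \eqref{PQ}.

\begin{proposition}\label{chart}
If $W$ is the algebra generated by the system \eqref{PQ}, then
$R[x^{-1}]=W[x^{-1}]$.
\end{proposition}
\pf Put $B=R[x^{-1}]$, so that $W[x^{-1}]\subseteq B$. By {\bf P4} and
{\bf P5}, $B$ has Gelfand--Kirillov dimension $2d$. A non-scalar element of
$B$ is transcendental over $\CC$, and if it commuted with $W$ then $B$ would
contain $A_d\otimes\CC[T]$ by {\bf P1}. Thus the centraliser of $W$ in $B$ is
$\CC$.

For $u\in\n$, the derivation $\ad(u)$ is nilpotent on $\s$ and kills $x^{-1}$,
so it is locally nilpotent on $B$. The same is true of $\ad(x^{-1}u)$, because
$$[x^{-1}u,b]=x^{-1}[u,b]-x^{-1}[x,b]\,x^{-1}u$$
expresses it as a difference of two commuting locally nilpotent operators.
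Apply Lemma \ref{taylor} with $(\delta,s)$ equal in turn to
$$(-\ad Q_2,P_2),\ (\ad P_2,Q_2),\ \dots,\ (-\ad Q_d,P_d),\ (\ad P_d,Q_d),\
(-\ad Q_1,P_1),$$
each time to the kernel obtained at the previous step. This is possible since
the derivations commute and each $s$ is killed by the earlier ones. We find
that $B$ is generated by $W$ and the centraliser $C$ of $\n$ in $B$.

The Cartan subalgebra acts diagonally on $B$, with weights in the root
lattice, and it preserves $C$. Let $0\ne v\in C$ have weight $\lambda$ and put
$k=\lambda(h)$. Then $v^2x^{-k}$ commutes with $\n$ and $h$, hence with $W$,
and so is a non-zero scalar. Therefore $2\lambda=k\theta$. A root belongs to a
basis of the root lattice, so $k$ is even. Now $vx^{-k/2}$ also commutes with
$W$, and $v\in\CC x^{k/2}$. Hence $C=\CC[x,x^{-1}]$. QED

\section{Examples of Lie subalgebras of Weyl algebras}

The following realisations are well known. For {\bf E3}--{\bf E5} we use the
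names given in \cite{RST}, with the roles of $p$ and $q$ interchanged.

\begin{enumerate}
\item[{\bf E1}] The vector fields $p_i$, $q_ip_j$ and $q_i\sum_jq_jp_j$ span a
copy of $\fsl(m+1)$ in $A_m$.

\item[{\bf E2}] The elements $p_ip_j$, $q_iq_j$ and $q_ip_j+p_jq_i$ span a
copy of $\fsp(2m)$ in $A_m$. The span $V$ of the $p_i$ and $q_i$ is its
natural module, and $V\oplus\CC=\mathcal H(V)$. For $m=1$ this Heisenberg
algebra is written $\mathcal H_3$.

\item[{\bf E3}] $\mathcal L_k=\langle p,1,q,\dots,q^{k-1}\rangle\subset A_1$,
where $k\ge2$.

\item[{\bf E4}] $\tilde{\mathcal L}_k=\langle qp,p,1,q,\dots,q^{k-1}\rangle
\subset A_1$, where $k\ge2$.

\item[{\bf E5}] $\rr(i_1,\dots,i_k)=\langle qp,q^{i_1},\dots,q^{i_k}\rangle
\subset A_1$, where $0\le i_1<\dots<i_k$ are integers and $i_k>0$.

\item[{\bf E6}] The Lie algebras
$\fa_\mu=\langle q_1p_1+\mu q_2p_2,q_1,q_2\rangle\subset A_2$, $\mu\in\CC^*$,
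fall into uncountably many isomorphism classes. If $\s\subset A_{n-2}$ is
semi-simple, then $\s\times\fa_\mu\subset A_{n-2}\otimes A_2=A_n$.
\end{enumerate}

\section{Realisations with the least number of variables}

In this section we embed $\mathcal U(\s)/J$ in $A_{d(\s)}$ for the types not
covered by {\bf E1} and {\bf E2}. By a Keller map we mean a polynomial map
$\CC^d\to\CC^d$ whose Jacobian determinant is a non-zero constant.

\subsection{A Keller map which omits a line}

In this subsection $x,y,z$ are coordinates on $\CC^3$. Alp\"oge's map
\cite{Al} is $F=(a,b,c)$, where
\begin{align*}
a&=(1+xy)^3z+y^2(1+xy)(4+3xy),\\
b&=y+3x(1+xy)^2z+3xy^2(4+3xy),\\
c&=2x-3x^2y-x^3z.
\end{align*}
The next lemma is known; see \cite[\S3]{Ga} and the references there. We
include the short verification.

\begin{lemma}\label{alpoge}
For $(a,b,c)\in\CC^3$ put $\Pi(T)=cT^3-2T^2+bT-2a$.
\begin{enumerate}
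\item $F$ is a Keller map and $F(0,y,z)=(z+4y^2,y,0)$.
\item If $F(x,y,z)=(a,b,c)$ and $x\ne0$, then $t=y+1/x$ is a simple root of
$\Pi$ and $\Pi'(t)=2/x$.
\item For $r\in\CC^*$, the point
$\gamma(r)=\big(\frac{r^2}{3},\,2r,\,\frac{2}{3r}\big)$ is not in the image of
$F$.
\end{enumerate}
\end{lemma}
\pf On $\{x\ne0\}$ we can use $(x,t,c)$ as coordinates, and this change of
coordinates has Jacobian $-x^3$. Substitution gives
$$a=t^2+\frac tx-ct^3,\qquad b=4t+\frac2x-3ct^2.$$
These formulae imply part 2. They also give
$\partial(a,b)/\partial(x,t)=2/x^3$ at fixed $c$, so $F$ has Jacobian $-2$.
The formula for $F(0,y,z)$ is immediate. At $\gamma(r)$ we have $c\ne0$, and
$\Pi=\frac2{3r}(T-r)^3$ has no simple root. So part 3 follows from parts 1 and
2. QED

\medskip

We now exhibit a line whose inverse image can be moved into the omitted curve
$\gamma$ by an automorphism.

\begin{lemma}\label{line}
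Let $\ell=\{(1-c,\,4-3c,\,c):c\in\CC\}$. Every point of $F^{-1}(\ell)$ is of
the form
$$\sigma(r)=\Big(\frac{1-r}{3r^2},\ 1+3r,\ -9r^2(2r^2+4r+1)\Big),\qquad
r\in\CC^*.$$
Moreover, there is a polynomial automorphism $\varphi$ of $\CC^3$ such that
$\varphi\circ\gamma=\sigma$.
\end{lemma}
\pf On $\ell$ we have $\Pi=(T-1)^2(cT-2+2c)$. Write $c=\frac23(1-r)$. If $r=0$
the point is $\gamma(1)$, which has no inverse image. If $r=1$ then $\Pi$ has
no simple root, so an inverse image has $x=0$ and equals
$(0,4,-63)=\sigma(1)$. Otherwise $c\ne0$, so an inverse image has $x\ne0$, and
Lemma \ref{alpoge} gives
$$t=1+\frac{3r}{1-r},\qquad \frac2x=c(t-1)^2=\frac{6r^2}{1-r}.$$
Hence $x=(1-r)/(3r^2)$, $y=t-1/x=1+3r$ and
$$x^2z=2-3xy-\frac cx=-\frac{(1-r)^2(2r^2+4r+1)}{r^2}.$$
This is the point $\sigma(r)$.

Put $u=b/2$ and $v=3c/2$, and define $\varphi(a,b,c)=(X,Y,Z)$ by
$$X=a+\tfrac13(v^2-v-u^2),\qquad Y=1+3u,\qquad
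Z=v-1-3uX-9u^2(2u^2+4u+1).$$
One recovers $u$, then $v$, then $a$ as polynomials in $X,Y,Z$, so $\varphi$
is an automorphism. At $\gamma(r)$ we have $u=r$ and $v=1/r$. Then
$X=(1-r)/(3r^2)$ and $3uX=v-1$, so $\varphi(\gamma(r))=\sigma(r)$. QED

\begin{proposition}\label{keller}
For each $d\ge3$ there is a Keller map $\Phi=(\Phi_1,\dots,\Phi_d)$ of $\CC^d$
such that $\Phi_1$ and $\Phi_2$ have no common zero.
\end{proposition}
\pf Suppose $F\circ\varphi\circ F$ sends a point $w$ into $\ell$. By Lemma
\ref{line}, $\varphi(F(w))=\varphi(\gamma(r))$ for some $r\in\CC^*$. Then
$F(w)=\gamma(r)$, contrary to Lemma \ref{alpoge}. For $d=3$ we can therefore
take
$$\Phi=\tau\circ F\circ\varphi\circ F,\qquad
\tau(a,b,c)=(a+c-1,\ b+3c-4,\ c).$$
For $d>3$, take the product of this map with the identity of $\CC^{d-3}$. QED

\subsection{Removing denominators}

It is classical that differential operators can be lifted along a Keller map
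(see \cite{BCW}). We do this on two open sets and correct the lifts so that
they agree.

\begin{proposition}\label{glue}
Let $R$ be a subalgebra of a skew field $K$. Let $(P_k,Q_k)$ and $(P'_k,Q_k)$
be canonical systems of rank $d\ge3$ in $K$, with the same $Q_k$, generating
algebras $W$ and $W'$. Suppose that
$$R[Q_1^{-1}]=W[Q_1^{-1}],\qquad R[Q_2^{-1}]=W'[Q_2^{-1}].$$
Then $R$ is isomorphic to a subalgebra of $A_d$.
\end{proposition}
\pf Let $B$ be the algebra generated by $R$, $Q_1^{-1}$ and $Q_2^{-1}$. Then
$$B=W[(Q_1Q_2)^{-1}]=W'[(Q_1Q_2)^{-1}],$$
and by {\bf P2} each of the two systems identifies $B$ with
$A_d[(q_1q_2)^{-1}]$. Since $P_k-P'_k$ commutes with all the $Q_j$, we have
$$P_k=P'_k+\omega_k(Q_1,\dots,Q_d),\qquad \omega_k\in\CC[q][(q_1q_2)^{-1}].$$
The relations $[P_j,P_k]=0=[P'_j,P'_k]$ show that the 1-form
$\omega=\sum\omega_k\,\mathrm dq_k$ is closed.

Let $\Phi$ be as in Proposition \ref{keller}. We claim that
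\begin{equation}\label{split}
\Phi^*\omega=\eta_1-\eta_2,
\end{equation}
where $\eta_i$ is a \emph{closed} 1-form with coefficients in
$\CC[q][\Phi_i^{-1}]$. Write $\Phi^*\omega=\beta/(\Phi_1\Phi_2)^N$ with
$\beta$ a polynomial 1-form. By the Nullstellensatz,
$f_1\Phi_1^N+f_2\Phi_2^N=1$ for some polynomials $f_1,f_2$. The forms
$\beta_1=f_2\beta/\Phi_1^N$ and $\beta_2=-f_1\beta/\Phi_2^N$ satisfy
$\beta_1-\beta_2=\Phi^*\omega$, so $\mathrm d\beta_1=\mathrm d\beta_2$. This
closed 2-form is regular on $\{\Phi_1\ne0\}\cup\{\Phi_2\ne0\}=\CC^d$. By the
polynomial Poincar\'e lemma it equals $\mathrm d\beta_0$ for a polynomial
1-form $\beta_0$. The forms $\eta_i=\beta_i-\beta_0$ prove the claim.

Since $\Phi$ is a Keller map, there are polynomial vector fields
$\xi_1,\dots,\xi_d$ with $\xi_j(\Phi_k)=\delta_{jk}$. They commute, because
their brackets kill every $\Phi_k$. Hence, as differential operators,
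$$[\xi_j+\eta_i(\xi_j),\ \xi_k+\eta_i(\xi_k)]=\mathrm d\eta_i(\xi_j,\xi_k)=0,$$
and $(\xi_k+\eta_i(\xi_k),\Phi_k)_{1\le k\le d}$ is a canonical system for
$i=1,2$. We thus have two homomorphisms
$\psi_1,\psi_2:B\to A_d[(\Phi_1\Phi_2)^{-1}]$, defined by
$$\psi_1(Q_k)=\psi_2(Q_k)=\Phi_k,\qquad
\psi_1(P_k)=\xi_k+\eta_1(\xi_k),\qquad \psi_2(P'_k)=\xi_k+\eta_2(\xi_k).$$
Now $(\Phi^*\omega)(\xi_k)=\omega_k\circ\Phi$, so \eqref{split} gives
$$\psi_2(P_k)=\xi_k+\eta_2(\xi_k)+\omega_k\circ\Phi=\psi_1(P_k).$$
Therefore $\psi_1=\psi_2$, and this map is injective because $B$ is simple.
Finally,
$$\psi_1(R)\subseteq\psi_1(W[Q_1^{-1}])\cap\psi_2(W'[Q_2^{-1}])
\subseteq A_d[\Phi_1^{-1}]\cap A_d[\Phi_2^{-1}].$$
The coefficients of an operator in the last intersection are regular on
$\{\Phi_1\ne0\}$ and on $\{\Phi_2\ne0\}$, hence are polynomials. So
$\psi_1(R)\subseteq A_d$. QED

\subsection{Semi-simple Lie algebras}

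\begin{proposition}\label{joseph}
Let $\s$ be an exceptional simple Lie algebra or $\fso(m)$ with $m\ge7$. Then
$R=\mathcal U(\s)/J$ is isomorphic to a subalgebra of $A_{d(\s)}$.
\end{proposition}
\pf In these types $d=d(\s)\ge3$, and there are two long roots
$\theta,\theta'$ at an angle $\pi/3$. Let $h,h'$ be their coroots and $x,x'$
their root vectors. Let $\s(i,j)$ be the subspace on which $\ad(h)=i$ and
$\ad(h')=j$. Then $\s(2,1)=\CC x$ and $\s(1,2)=\CC x'$.

The symplectic form attached to $\theta$ is defined on $\bigoplus_j\s(1,j)$
and takes values in $\s(2,1)$. The complementary subspaces
$\bigoplus_{j\ge1}\s(1,j)$ and $\bigoplus_{j\le0}\s(1,j)$ are therefore
isotropic, and so Lagrangian. The first of them is $\CC x'\oplus\s(1,1)$. By
symmetry, $\CC x\oplus\s(1,1)$ is Lagrangian for the form attached to
$\theta'$.

Put $Q_1=x$ and $Q_2=x'$, and let $Q_3,\dots,Q_d$ be a basis of $\s(1,1)$.
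Apply Lemma \ref{system} to $\theta$ with the basis $Q_2,Q_3,\dots,Q_d$, and
to $\theta'$ with the basis $Q_1,Q_3,\dots,Q_d$. After exchanging the indices
1 and 2 in the second case, we obtain canonical systems $(P_k,Q_k)$ and
$(P'_k,Q_k)$ in the skew field of fractions of $R$. By Proposition \ref{chart}
they satisfy the hypotheses of Proposition \ref{glue}. QED

\begin{theorem}\label{upper}
Every semi-simple Lie algebra $\s$ is realisable in $A_n$ for all
$n\ge d(\s)$.
\end{theorem}
\pf By {\bf E1}, {\bf E2} and Proposition \ref{joseph}, each simple ideal
$\s_i$ is realisable in $A_{d(\s_i)}$. Hence $\s$ is realisable in
$\bigotimes_iA_{d(\s_i)}=A_{d(\s)}\subseteq A_n$. QED

\medskip

Together with Corollary \ref{lower}, this proves Theorem \ref{main1}.

\section{Classification of Lie subalgebras with a large Levi factor}

In this section we prove Theorem \ref{main2}. The commutative centraliser
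condition on which \cite{RST} relies fails in $A_n$ for $n\ge2$, and Lemma
\ref{rank} takes its place.

\subsection{Lie algebras whose Levi factor satisfies $d(\s)=n$}

Let $\s=\s_1\times\dots\times\s_l\subset K_n$ with $d(\s)=n$. Fix Cartan and
Borel subalgebras. Let $\theta_i$ be the highest root of $\s_i$ and let
$x_i,y_i,h_i$ be a corresponding $\fsl(2)$ triplet. The subalgebra $\n$
attached to $\theta_i$ is spanned by positive root vectors, so Lemmas
\ref{system} and \ref{rank} show that
\begin{itemize}
\item[$(*)$] an element of $K_n$ which commutes with the positive root vectors
and with $h_1,\dots,h_l$ is a scalar.
\end{itemize}
The bracket in part 3 of the next lemma is the one used for $\fsl(2)$ in
\cite[\S4.1]{RST}.

\begin{lemma}\label{weights}
Let $0\ne v\in K_n$ be a highest weight vector for $\ad(\s)$, of dominant
integral weight $\lambda$, and put $k_i=\lambda(h_i)$.
\begin{enumerate}
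\item $v$ is determined by $\lambda$ up to a scalar.
\item $v^2\in\CC^*\,x_1^{k_1}\cdots x_l^{k_l}$ and
$2\lambda=\sum k_i\theta_i$.
\item If $k_i>0$ then $[v,[y_i,v]]\ne0$.
\end{enumerate}
\end{lemma}
\pf For part 1, apply $(*)$ to $v^{-1}\tilde v$, where $\tilde v$ is a second
such vector. For part 2, apply it to $v^2\prod x_i^{-k_i}$. Now let
$w=[y_i,v]$. We have $[x_i,w]=k_iv$ and $[x_j,w]=0$ for $j\ne i$, and $v$
commutes with all the $x_j$. Part 2 then gives
$[v^2,w]=k_i^2x_i^{-1}v^3\ne0$, so $[v,w]\ne0$. QED

\begin{proposition}\label{radical}
Let $\rr\subset K_n$ be a finite-dimensional solvable Lie subalgebra stable
under $\ad(\s)$. Then $\rr$ is $\s$-equivariantly isomorphic to $0$, to $\CC$,
or to $\mathcal H(V_I)$ for some $I\ne\emptyset$.
\end{proposition}
\pf Put $H=\sum h_i$. Let $\m\subset K_n$ be any finite-dimensional
$\s$-stable Lie subalgebra on which the largest eigenvalue $k$ of $\ad(H)$ is
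at least 2. Positive roots are non-negative on $H$, so the $k$-eigenspace is
stable under the Borel subalgebra and contains a highest weight vector. By
Lemma \ref{weights}(3), $\ad(H)$ has the eigenvalue $2k-2\ge2$ on $[\m,\m]$.
Iterating, we see that $\m$ is not solvable.

Every highest weight $\lambda$ of $\rr$ therefore satisfies $\sum k_i\le1$. By
Lemma \ref{weights} it has multiplicity one and equals $0$ or some
$\theta_i/2$. Half the highest root is an integral weight only in the
symplectic case, where it is the highest weight of the natural module. Hence
$\rr=\rr_0\oplus V_I$ as a module for some $I$, where $\rr_0$ is the space of
invariants, and $\rr_0\subseteq\CC$ by $(*)$. This settles the case
$I=\emptyset$.

Suppose $I\ne\emptyset$. The element $(-1,\dots,-1)$ of the product of the
symplectic groups indexed by $I$ acts by $-1$ on $V_I$ and by $1$ on
$V_I\otimes V_I$, so $[V_I,V_I]\subseteq\rr_0$. The bracket is thus an
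invariant alternating form on $V_I$. Distinct simple summands are orthogonal
by Schur's lemma, and the form is non-zero on each summand by Lemma
\ref{weights}(3). Hence $\rr_0=\CC$, and after rescaling the summands we get
$\rr\cong\mathcal H(V_I)$. QED

\begin{theorem}\label{top}
Let $\g$ be a finite-dimensional Lie algebra whose Levi factor $\s$ satisfies
$d(\s)=n$. The following conditions are equivalent:
\begin{enumerate}
\item $\g$ is realisable in $A_n$;
\item $\g$ is isomorphic to a Lie subalgebra of $K_n$;
\item $\g$ is isomorphic to $\s$, to $\s\times\CC$, or to
$\s\ltimes\mathcal H(V_I)$ for some $I\ne\emptyset$.
\end{enumerate}
\end{theorem}
\pf Clearly 1 implies 2, and 2 implies 3 by Proposition \ref{radical} applied
to the radical of $\g$. To see that 3 implies 1, realise $\s$ in
$\bigotimes_iA_{d(\s_i)}$ as in Theorem \ref{upper}, using {\bf E2} for the
symplectic ideals. Adjoining $1$ gives $\s\times\CC$. Adjoining also the
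generators $p_j,q_j$ of the tensor factors indexed by $I$ gives
$\s\ltimes\mathcal H(V_I)$. QED

\subsection{Direct products $\s\times\fa$ with $d(\s)=n-1$}

Let $\s\subset A_n$ be semi-simple or zero, with $d(\s)=n-1$, and let $C$ be
the centraliser of $\s$ in $K_n$. By Lemma \ref{system}, the skew field $C$
commutes with a canonical system of rank $n-1$.

\begin{lemma}\label{ccc}
Let $\m\subset C$ be a finite-dimensional Lie subalgebra which commutes with
some $t\in C\setminus\CC$. Then $\m$ is abelian, and $\m$ and $t$ generate a
finite field extension of $\CC(t)$.
\end{lemma}
\pf Suppose $\m$ is not abelian. Then it contains $u,v$ such that $w=[u,v]$ is
non-zero and commutes with $v$. Indeed, if some $\ad(u)$ has a non-zero
eigenvalue on $\m$, take for $v$ a corresponding eigenvector. Otherwise take
$v$ non-central and $u\in\ker\ad(v)^2\setminus\ker\ad(v)$. Since
$[w^{-1}u,v]=1$, the element $t$ commutes with a canonical system of rank $n$,
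contrary to Lemma \ref{rank}. So $\m$ is abelian, and the same lemma gives the
second assertion. QED

\begin{lemma}\label{ode}
Let $L$ be a finite extension of $\CC(t)$, let $D=\mathrm d/\mathrm dt$, and
let $\m\subset L$ be a subspace of finite dimension $k$.
\begin{enumerate}
\item If $\m$ is stable under $D$, then $\m=\langle1,t,\dots,t^{k-1}\rangle$.
\item If $\m$ is stable under $tD$, then $tD$ is diagonalisable on $\m$ with
distinct rational eigenvalues. An eigenvector $v$ with eigenvalue $i/j$
satisfies $v^j\in\CC^*t^i$.
\end{enumerate}
\end{lemma}
\pf View $L$ as the function field of a compact Riemann surface. The kernel of
$D$ is $\CC$.

If $Dv=\mu v$ with $v\ne0$, then $\mathrm dv/v=\mu\,\mathrm dt$. The left side
has at most simple poles whereas $\mathrm dt$ has a multiple pole, so $\mu=0$.
In part 1 we therefore have
$\m\subseteq\ker D^k=\langle1,\dots,t^{k-1}\rangle$, and the dimensions agree.

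If $tDv=\mu v$ with $v\ne0$, then $\mathrm dv/v=\mu\,\mathrm dt/t$. Taking
residues at a zero of $t$ shows that $\mu=i/j$ is rational, and then
$D(v^jt^{-i})=0$. The ratio of two eigenvectors with the same eigenvalue is
killed by $D$, so eigenspaces are lines. Finally, $(tD-\mu)w=v$ would give
$\mathrm d(w/v)=\mathrm dt/t$, which is impossible since an exact differential
has no residues. QED

\begin{theorem}\label{next}
Let $d(\s)=n-1$ and let $\fa$ be a finite-dimensional non-abelian Lie algebra.
Then $\s\times\fa$ is realisable in $A_n$ iff $\fa$ is isomorphic to a member
of the list \eqref{list}.
\end{theorem}
\pf The members of the list lie in $A_1$ by {\bf E2}--{\bf E5}, and $\s$ is
realisable in $A_{n-1}$ by Theorem \ref{upper}. This gives
$\s\times\fa\subset A_{n-1}\otimes A_1$.

Conversely, let $\s\times\fa\subset A_n$. If $\fa$ is not solvable, its Levi
factor is $\fsl(2)$ by Corollary \ref{lower}. Apply Proposition \ref{radical}
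to $\s\times\fsl(2)$ and the radical of $\fa$, on which $\s$ acts trivially.
It shows that $\fa$ is one of the first three members of the list.

Suppose now that $\fa$ is solvable and put $\fb=\fa+\CC\subset C$. By Lie's
theorem applied to $\fb/\CC$, there is $t\in\fb\setminus\CC$ with
$[\fb,t]\subseteq\langle1,t\rangle$. The centraliser $\m$ of $t$ in $\fb$ is
the kernel of the action on $\langle1,t\rangle$, so it is an ideal, and it
contains $1$ and $t$. By Lemma \ref{ccc}, $\m$ is abelian and generates a
finite extension $L$ of $\CC(t)$. In particular $\m\ne\fb$, so $[\fb,t]\ne0$.
A derivation of $L$ is determined by its value on $t$, so each $u\in\fb$ acts
on $L$ as $[u,t]D$. There are two cases.

\smallskip
\emph{Case 1: $1\in[\fb,t]$.} Then $1\in[\fa,\fa]$, so $\fb=\fa$. Choose
$P\in\fa$ with $[P,t]=1$. By Lemma \ref{ode},
$\m=\langle1,t,\dots,t^{k-1}\rangle$ with $k\ge2$. If $[\fa,t]=\CC$, then
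$\fa=\CC P\oplus\m\cong\mathcal L_k$. Otherwise
$\fa=\CC E\oplus\CC P\oplus\m$, where $[E,t]=t$. The Jacobi identity gives
$[E,P]+P\in\m$. As $\ad(E)+1$ is invertible on $\m$, we can add an element of
$\m$ to $P$ so that $[E,P]=-P$. Then $E\mapsto qp$, $P\mapsto p$,
$t^j\mapsto q^j$ is an isomorphism of $\fa$ onto $\tilde{\mathcal L}_k$.

\smallskip
\emph{Case 2: $1\notin[\fb,t]$.} After adding a scalar to $t$ we have
$[\fb,t]=\CC t$. Then $\fa=\CC E\oplus(\fa\cap\m)$ with $[E,t]=t$. By Lemma
\ref{ode}, $\ad(E)$ is diagonalisable on $\fa\cap\m$ with distinct rational
eigenvalues. A negative eigenvalue would give $v^jt^i\in\CC^*$ with
$v\in A_n$ and $i,j>0$. Then $t$ would be a unit of $A_n$, contrary to
{\bf P1}. The eigenvalues are not all zero since $\fa$ is not abelian.
Multiplying $E$ by a common denominator, we obtain
$\fa\cong\rr(i_1,\dots,i_k)$. QED

\subsection{Lie subalgebras of $\mathrm{Der}(A_n)$}

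\begin{corollary}
A semi-simple Lie algebra $\s$ embeds in $\mathrm{Der}(A_n)$ iff $d(\s)\le n$.
If $d(\s)=n$, the finite-dimensional Lie subalgebras of $\mathrm{Der}(A_n)$
with Levi factor $\s$ are, up to isomorphism, exactly the $\s\ltimes V_I$,
where $V_I$ is abelian and $I$ may be empty.
\end{corollary}
\pf By {\bf P1}, $\mathrm{Der}(A_n)\cong A_n/\CC$. Its finite-dimensional
subalgebras are thus the quotients $\g/\CC$, where $\g$ is a
finite-dimensional Lie subalgebra of $A_n$ containing $\CC$. The Levi factors
of $\g$ and $\g/\CC$ are isomorphic, so the result follows from Theorems
\ref{main1} and \ref{top}. QED

\end{document}
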